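\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tD}{\widetilde D}
\newcommand{\tq}{\widetilde q}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Exact waiting times in projection pursuit]{Exact waiting times \\ in graphical projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Freedman showed that a random low-dimensional view of high-dimensional data is nearly Gaussian, and Meckes showed that the wait for a non-Gaussian view is exponentially long. We compute the exponent. Let $x_1,\ldots,x_n\in\R^d$ be deterministic, sphered data with nearly equal lengths and small inner products, and let $d/n\to\rho\in(0,1)$. For $\epsilon\le c\rho$, a random $k$-dimensional projection is at bounded-Lipschitz distance more than $\epsilon$ from Gaussian with probability $\exp(-nJ(\epsilon)+o(n))$. Here $J(\epsilon)$ is the least relative entropy of a standardized law at that distance; it depends neither on the data nor on $\rho$. For $\epsilon\le c\sqrt\rho$ the same expression is a lower bound, and Gaussian noise attains it. Both ranges have the right order. We also prove a Sanov theorem for individual shapes, and show that the symmetrized projections which Lipschitz algorithms can find in Gaussian noise occur, up to scale, in every such data set.
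\end{abstract}

\maketitle

\section{Introduction}

Projection pursuit examines a high-dimensional cloud of points through its views in one, two or three dimensions, and keeps the views that look least Gaussian. To use it, one should know how surprising a non-Gaussian view is, and how long a search will take to find one. The first result on these questions is the following.

\begin{thm}[Diaconis--Freedman \cite{DF}]\label{DF}
Let $x_1,\ldots,x_n\in\R^d$ be deterministic, with $n,d\to\infty$. Assume that for each $\epsilon>0$, the proportion of indices with $\big||x_i|^2-d\big|>\epsilon d$ and the proportion of pairs with $|\inprod{x_i}{x_j}|>\epsilon d$ both tend to zero. For a uniform random unit vector $\theta$, the empirical distribution of the numbers $\inprod{\theta}{x_i}$ then converges weakly, in probability, to the standard Gaussian law.
\end{thm}

Meckes \cite{M1} asked for a sharp quantitative form of this theorem, and raised the problem of the waiting time for a non-Gaussian direction. For data with identity covariance and nearly equal lengths, she bounded the probability of a bounded-Lipschitz deviation $\epsilon$ by $C\epsilon^{-3/2}\exp(-cd\epsilon^5)$. She treated $k$-dimensional projections in \cite{M2}. These bounds are one-sided, and they do not identify the exponential rate.

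Much more is known when the data are themselves Gaussian noise and $n$ is proportional to $d$. Non-Gaussian views then exist \cite{BKN,MZ1}. Those which efficient algorithms can reach are studied in \cite{MZ2}, and Huang, Sellke and Sun \cite{HSS} characterize the ones reached by Lipschitz algorithms. The relevant Laplace transform is the partition function of a spherical perceptron, whose limit has recently been computed for Gaussian and for bi-orthogonally invariant random data \cite{O1,O2}; see also \cite{CM}. All of these results rely on the randomness of the data.

\medskip

In this paper we find the exact rate for deterministic data, which is the setting of Theorem \ref{DF}. Fix $k\ge1$ and $\rho\in(0,1)$. Throughout, $x_1,\ldots,x_n\in\R^d$ depend on $n$, and $d/n\to\rho$. We assume that the data have been sphered, as is customary in projection pursuit \cite{Fr,Hu}:
\begin{equation}\label{sphered}
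\sum_{i=1}^nx_i=0,\qquad \frac1n\sum_{i=1}^nx_ix_i^T=I_d.
\end{equation}
The only other assumption is
\begin{equation}\label{incoh}
\frac1n\sum_{i,j=1}^n\left(\frac{\inprod{x_i}{x_j}}{d}-\delta_{ij}\right)^4\longrightarrow0.
\end{equation}
With squares in place of fourth powers, the left side equals $n/d-1$. So \eqref{incoh} holds if the two conditions of Theorem \ref{DF} hold with no exceptional indices or pairs $i\neq j$. By \emph{Gaussian noise} we mean a sample of $n$ standard Gaussian vectors which has been centered and sphered. It satisfies \eqref{incoh} almost surely, since its summands are uniformly $O(n^{-2}\log^2n)$.

Let $\Theta$ be a uniformly distributed $d\times k$ matrix with orthonormal columns, and let $\mu_n^\Theta$ be the empirical distribution of $\Theta^Tx_1,\ldots,\Theta^Tx_n$. This measure is \emph{standardized}: it has mean zero and identity covariance. Let $\gamma$ be the standard Gaussian law on $\R^k$, and let $H(\nu)$ be the relative entropy of $\nu$ with respect to $\gamma$. Put $\|f\|_{BL}=\|f\|_\infty+\mathrm{Lip}(f)$, let $d_{BL}$ be the dual distance, and define
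$$J(\epsilon)=\inf\big\{H(\nu):\ \nu\text{ standardized},\ d_{BL}(\nu,\gamma)>\epsilon\big\}.$$

\begin{thm}\label{main}
There is a constant $c>0$, depending only on $k$, such that the following hold for all data satisfying \eqref{sphered} and \eqref{incoh}.
\begin{enumerate}
\item[(a)] If $\|f\|_{BL}\le c\rho$, then
$$\lim_{n\to\infty}\frac1n\log\E\exp\left(\sum_{i=1}^nf(\Theta^Tx_i)\right)=\sup_{\nu\text{ standardized}}\left\{\int f\,d\nu-H(\nu)\right\}.$$
\item[(b)] If $0<\epsilon\le c\rho$, then
$$\lim_{n\to\infty}\frac1n\log\P\left[d_{BL}(\mu_n^\Theta,\gamma)>\epsilon\right]=-J(\epsilon).$$
\item[(c)] If $0<\epsilon\le c\sqrt\rho$, the lower limit of the sequence in {\rm(b)} is at least $-J(\epsilon)$. For Gaussian noise, the limit is almost surely $-J(\epsilon)$.
\end{enumerate}
Moreover $J(\epsilon)=\epsilon^2/(2\tau_k)+O(\epsilon^3)$, where $\tau_k$ is the supremum, over $\|f\|_{BL}\le1$, of the squared $L^2(\gamma)$ distance from $f$ to the polynomials of degree at most two.
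\end{thm}

The next theorem gives the probability of seeing a prescribed shape. Call a standardized law $\nu=e^\phi\gamma$ \emph{regular} if $\phi$ is $C^2$ with bounded Hessian, and differs by a bounded function from a function whose Hessian is at most $(1-\delta)I$ for some $\delta>0$. Such laws need not be unimodal. For independent $Y\sim\nu$ and $Z\sim\gamma$, put
$$\sigma_s=\frac1{1-s}\Cov\left(Y\,\Big|\,sY+\sqrt{s(1-s)}\,Z\right),\qquad 0\le s<1,$$
and $\sigma_1=I$. We will use the condition
\begin{equation}\label{budget}
(1-\rho)\,\E\sigma_s^2\prec(\E\sigma_s)^2\qquad\text{for all }s\in[0,1].
\end{equation}

\begin{thm}\label{sanov}
Assume \eqref{sphered} and \eqref{incoh}, and let $\nu=e^\phi\gamma$ be regular.
\begin{enumerate}
\item[(a)] Suppose that \eqref{budget} holds, as it does if $\sup\|\nabla^2\phi\|_{op}<\sqrt\rho$. Then for every $\delta>0$,
$$\liminf_{n\to\infty}\frac1n\log\P\left[d_{BL}(\mu_n^\Theta,\nu)<\delta\right]\ge-H(\nu).$$
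\item[(b)] If $\nabla^2\phi\preceq\rho'I$ for some $\rho'<\rho$, then \eqref{budget} holds, and also
$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\P\left[d_{BL}(\mu_n^\Theta,\nu)<\delta\right]=-H(\nu).$$
For Gaussian noise, this equality holds almost surely under \eqref{budget} alone.
\end{enumerate}
\end{thm}

Although a blind search needs exponential time to find these shapes, they and many others can be found quickly by using the data. Write $W_2$ for the quadratic Wasserstein distance.

\begin{thm}\label{reach}
Assume \eqref{sphered} and \eqref{incoh}. Let $b$ be a standard Brownian motion in $\R^k$, and let $(\sigma_s)_{s\le1}$ be any bounded, progressively measurable, $k\times k$ matrix-valued functional of $b$. Suppose that $a(s)=\E\sigma_s$ has a bounded inverse, and that for some $\rho'<\rho$,
$$(1-\rho')\,\E\sigma_s\sigma_s^T\preceq a(s)a(s)^T\qquad\text{for all }s.$$
Let $\nu$ be the law of $\int_0^1\sigma_s\,db_s$, and let $\epsilon>0$. There is a randomized algorithm which, for large $n$ and with probability at least $1-\epsilon$, returns a $d\times k$ matrix $A$ such that the empirical distribution of the $A^Tx_i$ is within $\epsilon$ of $\nu$ in $W_2$. It uses a bounded number of matrix--vector products with the data and of coordinatewise applications of fixed Lipschitz functions.
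\end{thm}

\medskip

{\bf Remarks:}
\begin{enumerate}
\item The $n$ projected points have only $dk$ degrees of freedom, yet near $\gamma$ they obey Sanov's theorem for $n$ independent points. The rate $H(\nu)$ is the entropy index of projection pursuit \cite{Hu}.

\item An explicit example with $\rho=\frac12$ is obtained by taking a prime $n\equiv1\pmod4$ and the real Fourier modes on $\mathbb{Z}_n$ whose frequencies are nonzero squares. Condition \eqref{incoh} also survives appending $o(n)$ arbitrary variables and sphering again, so the data may have strong structure in $o(n)$ directions. Some condition of this kind is needed: listing each point twice preserves the hypotheses of Theorem \ref{DF} but halves the rate.

\item Both ranges in Theorem \ref{main} have the right order. Let $k=1$. Given data satisfying \eqref{sphered} and \eqref{incoh}, the $2n$ points $(\sqrt2x_i,0)$ and $(0,\sqrt2x_i)$ satisfy them too. The first half of a random direction has squared length near $(1+t)/2$ with probability $(1-t^2)^{d/2+o(d)}$. By Theorem \ref{DF}, the projection is then near $\frac12\mathcal N(0,1+t)+\frac12\mathcal N(0,1-t)$. Testing against $\frac12\cos$ shows that this law is farther than $t^2/30$ from $\gamma$. The rate for these data is therefore at most $15\rho\epsilon$ when $\epsilon\le1/60$, while $J(\epsilon)\ge\epsilon^2/2$ by Pinsker's inequality. So (b) fails for $30\rho<\epsilon\le1/60$. As for (c), the $W_2$ bound of \cite{MZ1} implies that Gaussian noise has no projection farther than $2\sqrt\rho+o(1)$ from $\gamma$.

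\item For $k=1$, the laws of $|\inprod\theta{x_i}|$ which Lipschitz algorithms can reach on Gaussian samples form the $W_2$-closure of the laws of $|\int_0^1\sigma\,db|$ with $\sigma\ge0$ and $\E(\sigma_s-1)^2\le\rho$ \cite{HSS}. Truncating and slightly shrinking $\sigma-1$ makes $\sigma$ bounded, with $\E(\sigma_s-1)^2\le\rho'<\rho$. Theorem \ref{reach} then applies, because $1-(\E\sigma_s)^2/\E\sigma_s^2=\min_t\E(t\sigma_s-1)^2$. (The auxiliary randomness allowed in \cite{HSS} can be generated on a short initial time interval.) Thus all these laws can be approximated, up to scale, in every data set satisfying \eqref{sphered} and \eqref{incoh}.

\item Marinari, Parisi and Ritort \cite{MPR} predicted that certain deterministic models behave like their random counterparts. Universality of iterative algorithms has been proved for various semirandom and deterministic matrices \cite{DLS,WZF,GJKP}. Here we treat exponentially rare events, with no random signs or permutations and no rate in \eqref{incoh}.
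\end{enumerate}

Theorem \ref{main} determines the waiting time, and shows that no admissible data set makes one wait exponentially longer than noise does.

\begin{cor}\label{wait}
Assume \eqref{sphered} and \eqref{incoh}. Let $\Theta_1,\Theta_2,\ldots$ be independent copies of $\Theta$, and let $T_\epsilon$ be the first $j$ with $d_{BL}(\mu_n^{\Theta_j},\gamma)>\epsilon$. If $0<\epsilon\le c\rho$, then
$$\E T_\epsilon=\exp\big(nJ(\epsilon)+o(n)\big).$$
If $0<\epsilon\le c\sqrt\rho$, the right side is an upper bound, and equality holds almost surely for Gaussian noise.
\end{cor}

\section{Proofs}

We attach to each data point a copy of the F\"ollmer process ending at $\nu$. We then correlate the driving Brownian motions so that the vector of endpoints is nearly a projection of the data. The entropy cost of doing so is $nH(\nu)$, which gives the lower bounds. The same construction nearly solves the first-order condition in the Bou\'e--Dupuis formula, which gives the upper bounds. The recursion is modeled on incremental and orthogonal message passing \cite{Mo,MP,MZ2,HSS} and on algorithmic stochastic localization \cite{EMS}, but we use no results from those papers.

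Let $\X$ be the $n\times d$ matrix with rows $x_i$. By \eqref{sphered}, $\Pi=n^{-1}\X\X^T$ is the orthogonal projection onto a $d$-dimensional subspace $V\subset\R^n$. Put
\begin{equation}\label{Mdef}
M=\rho^{-1}\Pi-I,\qquad\kappa=\frac{1-\rho}\rho,\qquad\text{so that}\qquad M^2=\kappa I+(\kappa-1)M.
\end{equation}
An element $z$ of $\R^n\otimes\R^k$ is an $n\times k$ matrix with rows $z_i\in\R^k$. The matrices $\Pi$ and $M$ act on the first factor. A $k\times k$ matrix acts on the second, and so commutes with them. Let $\V=V\otimes\R^k$. For $z\in\V$ of rank $k$, the matrix $\hat z=z(z^Tz/n)^{-1/2}$ equals $\X\Theta$ for an orthonormal frame $\Theta$. If $y\in\V$ is centered Gaussian with covariance $\rho^{-1}\Pi\otimes I$, this frame is uniform. It is independent of $y^Ty/n$, and $y^Ty/n\to I$ in probability.

Let $(G_s)_{s\le1}$ be a Brownian motion in $\V$ with $G_1$ distributed as $y$, and let $(\F_s)$ be its filtration. Constants $C$ never depend on $n$. For a sequence of random vectors $z=z^{(n)}$, write
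$$\|z\|_*=\limsup_{n\to\infty}\left(n^{-1}\E|z|^2\right)^{1/2}.$$

Call a sequence of random vectors in $\R^n$ \emph{simple} if it is produced from the columns of finitely many $G_s$ by a finite list of operations, the same for all $n$, of two kinds: multiplication by $\Pi$, and coordinatewise application of a Lipschitz function to several vectors. A simple vector is a Lipschitz function of a standard Gaussian vector, with a constant independent of $n$. Call a sequence \emph{tame} if it is a $\|\cdot\|_*$-limit of simple ones. An array with several components per index is tame if each component is. Tameness is preserved by the two operations, and we use three further properties.
\begin{enumerate}
\item[(T1)] If $\xi$ is tame and uniformly bounded, and $z$ is tame with $\E z_i^4\le C$, then $(\xi_iz_i)_i$ is tame. Indeed, $z$ may be truncated with small error, and multiplication is Lipschitz on bounded sets.
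\item[(T2)] Suppose that each $b_i$ is a standard Brownian motion and that $(b_i(s))_i$ is tame for every $s\le t$. If $F$ is a square-integrable functional of a Brownian path on $[0,t]$, then $(F(b_i))_i$ is tame. Indeed, Lipschitz functions of finitely many values of the path are dense in $L^2$.
\item[(T3)] If $z$ is tame and all $z_i$ have the same law $\nu$ with finite second moment, then the empirical distribution of $z$ tends to $\nu$ in $W_2$, in probability. Weak convergence follows from the Gaussian Poincar\'e inequality, applied to simple approximations. Second moments converge by uniform integrability.
\end{enumerate}

For a random matrix $W$, put $N(W)=\big(n^{-1}\E\sum_{i,j}W_{ij}^4\big)^{1/4}$, and call $W$ \emph{negligible} if $N(W)\to0$. Condition \eqref{incoh} says that $M$ is negligible; the next lemma is the only place where it is used. The lemma is an asymptotic freeness statement in the spirit of \cite{AF,Ku}, but the diagonal entries need not be independent.

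\begin{lemma}\label{words}
Let $D_1,\ldots,D_m$ be diagonal matrices whose diagonals $\xi^1,\ldots,\xi^m$ are tame and uniformly bounded, with $\E\xi^l=0$. Then $W=MD_1MD_2\cdots D_mM$ is negligible.
\end{lemma}

\begin{proof}
Replace each $\xi^l$ by a simple approximation, truncated and then centered. This changes $W$ by a matrix $W'$ of bounded operator norm with $n^{-1}\E\|W'\|_{HS}^2$ as small as we like, and $N(W')^4\le Cn^{-1}\E\|W'\|_{HS}^2$. So we may assume that the $\xi^l$ are bounded, centered, $C$-Lipschitz functions of a standard Gaussian vector. All products of the matrices involved have bounded operator norm.

We use induction on $m$, the case $m=0$ being \eqref{incoh}. For each $l$ write $W=A_lD_lB_l$, where $A_l$ and $B_l$ are shorter words of the same form. The gradient in the Gaussian vector satisfies
$$|\nabla W_{ij}|^2\le C\sum_l\sum_p(A_l)_{ip}^2(B_l)_{pj}^2.$$
The matrix with entries $(B_l)_{pj}^2$ has bounded row and column sums, hence bounded operator norm. So $\sum_j|\nabla W_{ij}|^4\le C\sum_{l,p}(A_l)_{ip}^4$. The Gaussian Poincar\'e inequality in $L^4$ now gives $N(W-\E W)^4\le C\sum_lN(A_l)^4\to0$.

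To treat the mean, let $U$ be the entrywise cube of $\E W$. Its operator norm is bounded, since that norm is submultiplicative for entrywise products. We have
$$N(\E W)^4=\frac1n\E\tr(U^TW)=\frac1n\sum_p\E[\xi^1_pF_p],\qquad F_p=(B_1U^TM)_{pp}.$$
Since $\xi^1_p$ is bounded and centered, it suffices to show that $n^{-1}\sum_p\Var F_p\to0$. If $m=1$, then $F_p$ is constant. Otherwise write $B_1=A_l'D_lB_l$ for $2\le l\le m$. By the Cauchy--Schwarz inequality,
$$|\nabla F_p|^2\le C\sum_{l\ge2}\sum_r(A'_l)_{pr}^2(B_lU^TM)_{rp}^2\le C\sum_{l\ge2}\Big(\sum_r(A'_l)_{pr}^4\Big)^{1/2}.$$
By the Poincar\'e inequality, $n^{-1}\sum_p\Var F_p\le C\sum_lN(A_l')^2\to0$.
\end{proof}

By expanding the blocks into entries, the lemma also holds for block-diagonal matrices with $k\times k$ blocks. Multiplication by a bounded block-diagonal matrix preserves negligibility. We can now construct the correlated Brownian motions.

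\begin{lemma}\label{steer}
Let $(D_s)_{s\le1}$ be a bounded, progressively measurable, $k\times k$ matrix-valued functional of a standard Brownian motion in $\R^k$. Suppose that $\E D_s=0$ and
$$q(s):=\kappa\,\E D_sD_s^T\preceq q_0I$$
for some $q_0<1$. Put $\Gamma_s=\int_0^s(I-q)^{1/2}dG$. For every $\eta>0$ there is a process $b=(b_1,\ldots,b_n)$ with the following properties.
\begin{enumerate}
\item[(i)] Each $b_i$ is a standard $(\F_s)$-Brownian motion in $\R^k$, and $b(s)$ is tame for each $s$.
\item[(ii)] Let $D$ also denote the block-diagonal matrix with blocks $D_s(b_i)$. The martingale $e$ given by $e_0=0$ and $de=db-MD\,db-d\Gamma$ satisfies $\|e_1\|_*\le\eta$.
\item[(iii)] The matrix covariations satisfy
$$\limsup_{n\to\infty}\frac1n\sum_i\E\int_0^1\Big\|\frac d{ds}[b_i,\Gamma_i]_s-(I-q(s))\Big\|\,ds\le\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix integers $m$ and $L$. Let $\tD_s=0$ on $[0,1/m)$. On each later interval $[j/m,(j+1)/m)$, let $\tD_s$ be the time average of $D$ over the preceding interval. Then $\tD$ is centered and has the same bound as $D$. By convexity, $\tq=\kappa\E\tD\tD^T\preceq q_0I$. As $m\to\infty$, we have $\tD\to D$ in $L^2(ds\otimes\P)$, and hence $\tq\to q$ in $L^2(ds)$.

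Suppose that $b$ has been defined up to time $j/m$ and satisfies (i) there. Form the block-diagonal matrix $\tD$ for the next interval. It is $\F_{j/m}$-measurable and tame by (T2), and its blocks all have the same law. For a $k\times k$ matrix $A$ let $\T(A)=\kappa\E[\tD_iA\tD_i^T]$. This map preserves the positive semidefinite order, and $\T(I)=\tq$. Write $\equiv$ for equality up to a negligible matrix. We claim that for $l,l'\ge0$,
\begin{equation}\label{free}
(M\tD)^lAM(\tD^TM)^{l'}\equiv0,\qquad(M\tD)^lA(\tD^TM)^{l'}\equiv\mathbf 1_{l=l'}\T^l(A).
\end{equation}
The first relation is Lemma \ref{words}, and so is the second if exactly one of $l,l'$ vanishes. If both are positive, write the middle factor $\tD A\tD^T$ as $\kappa^{-1}\T(A)$ plus a bounded, centered, tame block-diagonal matrix. The latter contributes a negligible word. In the remaining term, substitute for $M^2$ from \eqref{Mdef}. By the first relation, we are left with $(M\tD)^{l-1}\T(A)(\tD^TM)^{l'-1}$, and \eqref{free} follows by induction.

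Put
$$R=\sum_{l=0}^L(M\tD)^l(I-\tq)^{1/2},\qquad S=I-\T^{L+1}(I).$$
Then $(1-q_0^{L+1})I\preceq S\preceq I$. The covariance of $G$ per unit time is $I+M$, and \eqref{free} gives
\begin{equation}\label{covs}
R(I+M)R^T\equiv\sum_{l=0}^L\T^l(I-\tq)=S,\qquad R(I+M)\equiv(I-\tq)^{1/2}.
\end{equation}
Let $S_i$ be the $i$th diagonal block of $R(I+M)R^T$. On the new interval, define
$$db_i=S_i^{-1/2}(R\,dG)_i\qquad\text{if }S_i\succeq\tfrac12(1-q_0)I.$$
For the other indices, let $db_i=\sqrt\rho\,dG^Tv$ for a fixed unit vector $v\in V$. In both cases $b_i$ continues as a standard Brownian motion, by L\'evy's characterization.

By \eqref{covs}, $n^{-1}\sum_i\E\|S_i-S\|^2\to0$. So the expected proportion of indices of the second kind tends to zero, and the increments of $b$ differ from those of $S^{-1/2}RG$ by vectors of $\|\cdot\|_*$-norm zero. The increments of $S^{-1/2}RG$ are tame by repeated use of (T1): at each stage the coordinates are conditionally Gaussian with bounded variance. This completes the induction and proves (i).

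For (ii), make three replacements in $de=(I-MD)\,db-(I-q)^{1/2}dG$. Replacing $D$ by $\tD$ costs at most $\|M\|_{op}(\int\E\|D-\tD\|_{HS}^2ds)^{1/2}$ in $\|\cdot\|_*$, because each $b_i$ is a Brownian motion. Replacing $q$ by $\tq$ costs at most $C\|q-\tq\|_{L^2}$. Replacing $db$ by $R\,dG$ costs at most $Cq_0^{L+1}$, by \eqref{covs}. These constants do not depend on $m$ or $L$. What remains is
$$-(M\tD)^{L+1}(I-\tq)^{1/2}dG,$$
whose integral has squared $\|\cdot\|_*$-norm at most $kq_0^{L+1}$, by \eqref{free}. So (ii) holds for large $m$ and $L$.

Finally, all the covariation densities in (iii) are bounded. By \eqref{covs}, they converge to $S^{-1/2}(I-\tq)^{1/2}(I-q)^{1/2}$ in the averaged sense of (i)--(iii). This gives (iii) for large $m$ and $L$.
\end{proof}

We will always apply this lemma with $D=a^{-1}\sigma-I$, where $a(s)=\E\sigma_s$. Then
\begin{equation}\label{qdef}
q=\kappa\big(a^{-1}\E[\sigma\sigma^T]a^{-T}-I\big).
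\end{equation}
Define the $\V$-valued martingale $\xi$ by $d\xi=\rho^{-1}\Pi D\,db+d\Gamma$. The definition of $e$ becomes
\begin{equation}\label{key}
(I+D)\,db=d\xi+de,\qquad\text{that is,}\qquad\sigma\,db=a\,(d\xi+de).
\end{equation}

\begin{proof}[Proof of Theorem \ref{reach}]
We may assume $\rho'\ge0$. By \eqref{qdef}, $q\preceq\kappa\rho'(1-\rho')^{-1}I\prec I$, so Lemma \ref{steer} applies. Let $z_i=\int_0^1\sigma_s(b_i)\,db_i$. Each $z_i$ has law $\nu$, and $z$ is tame by (T2). By (T3), its empirical distribution tends to $\nu$. By \eqref{key}, $\|z-\Pi z\|_*\le C\eta$.

Choose a simple $z'$ with $\|z-z'\|_*\le\eta$. The approximations in (T1), (T2) and Lemma \ref{steer} which produce $z'$ do not depend on the data. The algorithm computes $z'$ and returns $A=n^{-1}\X^Tz'$. Then $\X A=\Pi z'$ is within $C\eta$ of $z$ in $\|\cdot\|_*$. For small $\eta$, Markov's inequality finishes the proof.
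\end{proof}

We next recall the F\"ollmer process of a regular law $\nu=e^\phi\gamma$; see \cite{Le,EM}. Let $h_s(x)=\E e^{\phi(x+\sqrt{1-s}Z)}$, and for $s<1$ let $\nu_{s,x}$ be the law with density proportional to $\exp\big(\phi(y)-|y-x|^2/(2(1-s))\big)$. Differentiation gives
$$\nabla^2\log h_s(x)=\int\nabla^2\phi\,d\nu_{s,x}+\Cov_{\nu_{s,x}}(\nabla\phi)=\frac{\Cov(\nu_{s,x})-(1-s)I}{(1-s)^2}.$$
The matrix $(1-s)^{-1}\Cov(\nu_{s,x})$ is bounded above by the Brascamp--Lieb inequality and regularity. It is bounded below by the Cram\'er--Rao inequality. Since $\nabla\phi$ is Lipschitz, $\nabla^2\log h_s$ is bounded.

For a standard Brownian motion $b$ in any filtration, the equation
$$dY_s=w_s\,ds+db_s,\qquad w_s=\nabla\log h_s(Y_s),\qquad Y_0=0,$$
therefore has a strong solution. It is classical that $Y$ is a Brownian bridge to $Y_1\sim\nu$, and that the conditional law of $Y_1$ at time $s$ is $\nu_{s,Y_s}$. Moreover $w$ is a martingale with $w_1=\nabla\phi(Y_1)$, and $H(\nu)=\frac12\int_0^1\E|w_s|^2ds$.

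Let $g_s=\nabla^2\log h_s(Y_s)$. Then $\sigma_s=I+(1-s)g_s$ has the law of the matrix in \eqref{budget}. Its mean $a(s)$ is continuous, with $a(0)=a(1)=I$. Since $\nu$ is centered, $w_0=0$. It\^o's formula for $w_s$ and for the conditional mean $Y_s+(1-s)w_s$ of $Y_1$ gives
\begin{equation}\label{fol1}
dw=g\,db,\qquad Y_1=\int_0^1\sigma\,db,\qquad(1-s)a(s)=\int_s^1\E\sigma_t^2\,dt.
\end{equation}
Gaussian integration by parts gives $\E[(\nabla^2h_s/h_s)(Y_s)]=\int(yy^T-I)\,d\nu=0$, so $\E g_s=-\E w_sw_s^T$. It also gives $\E\inprod{w_1}{Y_1}=\int(|y|^2-k)\,d\nu$. Hence
\begin{equation}\label{fol2}
H(\nu)=\frac12\int_0^1\frac{\tr(I-a(s))}{1-s}\,ds,\qquad\E\inprod{w_1}{Y_1}=0.
\end{equation}
By \eqref{qdef} and continuity, \eqref{budget} is equivalent to $q\preceq q_0I$ for some $q_0<1$.

Say that $\phi$ has \emph{size} at most $\beta\le\frac12$ if $\phi=\psi+Q$, where $\|\psi\|_{BL}\le\beta$ and $Q$ is a polynomial of degree at most two with $\|\nabla^2Q\|_{op}\le\beta$. In that case $\nu_{s,x}$ has density between $e^{-2\beta}$ and $e^{2\beta}$ with respect to a Gaussian law of covariance $((1-s)^{-1}I-\nabla^2Q)^{-1}$. Therefore
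\begin{equation}\label{small}
\|\sigma_s-I\|_{op}\le C\beta.
\end{equation}
In \eqref{small} and in the next two lemmas, constants depend only on $k$.

\begin{lemma}\label{suff}
A regular law satisfies \eqref{budget} in each of the following cases: $\|\nabla^2\phi\|_{op}\le\delta<\sqrt\rho$; \ $\nabla^2\phi\preceq\rho'I$ with $0\le\rho'<\rho$; \ $\phi$ has size at most $c\sqrt\rho$.
\end{lemma}

\begin{proof}
In the first case the spectrum of $\sigma_s$ lies in $[(1+\delta)^{-1},(1-\delta)^{-1}]$, by the Cram\'er--Rao and Brascamp--Lieb inequalities. Hence $(1-\delta^2)\E\sigma_s^2\preceq2a-I\preceq a^2$.

In the second case $\sigma_s\preceq\alpha(s)I$, where $\alpha(s)=(1-\rho'(1-s))^{-1}$. So $\E\sigma_s^2\preceq\alpha a$, and \eqref{fol1} gives $((1-s)a)'\succeq-\alpha a$. The function $(1-\rho')\alpha I$ satisfies this with equality and equals $I$ at $s=0$. By Gronwall's inequality $a\succeq(1-\rho')\alpha I$, and so $(1-\rho')\E\sigma_s^2\preceq a^2$.

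In the third case, \eqref{small} gives $\|q\|_{op}\le C\beta^2/\rho<1$.
\end{proof}

The following estimate replaces a bound on $\nabla^2\phi$, which Lipschitz test functions do not have.

\begin{lemma}\label{breg}
Let $\nu$ be regular, with $\phi$ of size at most $\beta$. If $v$ is adapted and square-integrable and $\Delta_s=\int_0^sv_t\,dt$, then
$$\E\big[\phi(Y_1+\Delta_1)-\phi(Y_1)-\inprod{\nabla\phi(Y_1)}{\Delta_1}\big]\le C\beta\,\E\int_0^1|v_s|^2ds.$$
\end{lemma}

\begin{proof}
The polynomial $Q$ contributes at most $\frac\beta2\E|\Delta_1|^2$. The contribution of $\psi$ is
$$\E\iint_{s<t}\inprod{v_t}{\nabla^2\psi(Y_1+\Delta_s)v_s}ds\,dt=\E\iint_{s<t}\inprod{v_t}{A_{s,t}v_s}ds\,dt,$$
where $A_{s,t}=\int\nabla^2\psi(y+\Delta_s)\,\nu_{t,Y_t}(dy)$.

Fix $s$. For $t\ge s$, the martingale $\int\nabla\psi(y+\Delta_s)\,\nu_{t,Y_t}(dy)$ is bounded by $\beta$. By It\^o's formula, its differential is $(A_{s,t}+A'_{s,t})\,db_t$, where $A'_{s,t}$ is the covariance of $\nabla\psi(\cdot+\Delta_s)$ and $\nabla\phi$ under $\nu_{t,Y_t}$. By \eqref{small}, $\nabla\phi=\nabla\psi+\nabla Q$ has bounded variance under this law, so $\|A'_{s,t}\|_{HS}\le C\beta$. The It\^o isometry gives
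$$\E\Big[\int_s^1\|A_{s,t}\|_{HS}^2\,dt\ \Big|\ \F_s\Big]\le C\beta^2.$$
By the Cauchy--Schwarz inequality,
$$\E\int_s^1\inprod{v_t}{A_{s,t}v_s}dt\le C\beta\,(\E|v_s|^2)^{1/2}\Big(\E\int_0^1|v_t|^2dt\Big)^{1/2}.$$
Now integrate in $s$.
\end{proof}

Now let $\nu$ be regular and satisfy \eqref{budget}. We realize $y$ on a clock adapted to $\nu$. Put
$$\ell(s)=\rho^{-1}I-\kappa\,a(s)^{-1}=I-\kappa\big(a(s)^{-1}-I\big).$$
By \eqref{fol1}, $(1-s)a'=a-\E\sigma^2$. With \eqref{qdef}, this yields
\begin{equation}\label{ode}
\ell+(1-s)\ell'=I-q,\qquad\ell(0)=\ell(1)=I.
\end{equation}
Thus $\ell/(1-s)$ has derivative $(I-q)/(1-s)^2\succ0$, and $\ell$ is positive definite on $[0,1]$. Differentiating the inverse of $\ell/(1-s)$, we find that
\begin{equation}\label{clock}
\omega:=\ell^{-1}(I-q)\ell^{-1}\qquad\text{satisfies}\qquad\int_s^1\omega\,dt=(1-s)\ell(s)^{-1}.
\end{equation}
In particular $\int_0^1\omega=I$, so $y=\int_0^1\ell^{-1}d\Gamma$ has covariance $\rho^{-1}\Pi\otimes I$.

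For an adapted, square-integrable, $\V$-valued process $u$, put
$$y^u=y+\int_0^1\omega u\,ds,\qquad K(u)=\frac\rho2\,\E\int_0^1\inprod{u}{\omega u}ds.$$
The vector $y^u$ arises from $y$ by adding the drift $(I-q)^{1/2}\ell^{-1}u$ to $G$, and $K(u)$ is half the expected Cameron--Martin energy of that drift. Every adapted drift of finite energy has this form. We use two known facts. First, the relative entropy of the law of $y^u$ with respect to that of $y$ is at most $K(u)$ \cite{Le}. Second, if $\Phi(y)$ has all moments and $\E e^{r\Phi(y)}<\infty$ for some $r>1$, then the Bou\'e--Dupuis formula \cite{BD,Us} states that
\begin{equation}\label{BD}
\log\E e^{\Phi(y)}=\sup_u\big\{\E\Phi(y^u)-K(u)\big\}.
\end{equation}

\begin{prop}\label{shift}
Let $\nu$ be regular and satisfy \eqref{budget}. Take $b$ from Lemma \ref{steer} with $D=a^{-1}\sigma-I$. Let $Y$ and $w$ be the arrays of F\"ollmer processes and drifts driven by $b_1,\ldots,b_n$, and set $u=\rho^{-1}\Pi w$. Then, with $C$ independent of $\eta$,
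$$\|y^u-Y_1\|_*\le C\eta,\qquad\limsup_{n\to\infty}\left|\frac{K(u)}n-H(\nu)\right|\le C\eta.$$
\end{prop}

\begin{proof}
Since $u_0=0$ and $(1-s)\,dw=(\sigma-I)\,db$, integration by parts and \eqref{clock} give
$$y^u=\int_0^1\ell^{-1}\big[d\Gamma+\rho^{-1}\Pi(\sigma-I)\,db\big].$$
Apply $\Pi$ to \eqref{key}, using $\Pi D\,db=\rho(d\xi-d\Gamma)$. The result is
$$\Pi\,db=(1-\rho)\,d\xi+\rho\,d\Gamma+\Pi\,de,\qquad\Pi\sigma\,db=a(d\xi+\Pi\,de).$$
So the bracket above equals $\ell a\,d\xi+\rho^{-1}(a-I)\Pi\,de$. Since $Y_1=\int a(d\xi+de)$,
$$y^u-Y_1=\int_0^1\big[\rho^{-1}\ell^{-1}(a-I)\Pi-a\big]\,de.$$
The integrand is bounded, which proves the first assertion.

Because $w$ is a martingale and $\rho u=\Pi w$, we have $2K(u)=\E\inprod{w_1}{y^u-y}$. By \eqref{fol2} and the first assertion, $\E\inprod{w_1}{y^u}=O(\eta n)$ for large $n$. Also $\E g_s=(a-I)/(1-s)$. Part (iii) of Lemma \ref{steer} and \eqref{ode} therefore give
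\begin{align*}
-\frac1n\E\inprod{w_1}{y}+O(\eta)&=\int_0^1\frac{\tr\big((I-a)(I-q)\ell^{-1}\big)}{1-s}\,ds\\
&=\int_0^1\frac{\tr(I-a)}{1-s}\,ds+\int_0^1\tr\big(\ell^{-1}(I-a)\ell'\big)\,ds.
\end{align*}
The first integral is $2H(\nu)$. In the second, $\ell^{-1}(I-a)=\chi(\ell)$ for a smooth scalar function $\chi$ on $(0,1/\rho)$. The integrand is thus the derivative of $\tr\widetilde\chi(\ell(s))$, where $\widetilde\chi'=\chi$. The integral vanishes because $\ell(0)=\ell(1)$.
\end{proof}

\begin{prop}\label{laplace}
Let $\nu=e^\phi\gamma$ be regular. Suppose that $\nabla^2\phi\preceq\rho'I$ with $0\le\rho'<\rho$, or that $\phi$ has size at most $c\rho$, where $c=c(k)$. Then
\begin{equation}\label{lap}
\limsup_{n\to\infty}\frac1n\log\E\exp\left(n\int\phi\,d\mu_n^\Theta\right)\le0.
\end{equation}
For Gaussian noise, \eqref{lap} holds almost surely for each regular $\nu$.
\end{prop}

\begin{proof}
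By Lemma \ref{suff}, Proposition \ref{shift} applies. Let $\Phi(z)=\sum_i\phi(z_i)$, which satisfies the hypotheses of \eqref{BD}. Write a general drift as $u+v$, with $u$ from Proposition \ref{shift}, and put $\Delta=\int_0^1\omega v\,ds$. Since $\int\omega=I$, we have $\E|\Delta|^2\le2K(v)/\rho$. Since $\rho u=\Pi w$,
\begin{equation}\label{expand}
K(u+v)=K(u)+K(v)+\E\inprod{w_1}{\Delta}.
\end{equation}

We claim that for a constant $\vartheta<1$,
\begin{equation}\label{concave}
\E\big[\Phi(Y_1+\Delta)-\Phi(Y_1)-\inprod{w_1}{\Delta}\big]\le\vartheta K(v).
\end{equation}
Under the first hypothesis this is Taylor's formula, with $\vartheta=\rho'/\rho$. Under the second, \eqref{small} gives $\ell\succeq\frac12I$ for small $c$, so $\omega\preceq4I$. Apply Lemma \ref{breg} at each index $i$, in the filtration $(\F_s)$. It bounds the left side of \eqref{concave} by $Cc\rho\,\E\int|\omega v|^2\le8CcK(v)$, and the claim follows for small $c$.

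Now $y^{u+v}=Y_1+\Delta+(y^u-Y_1)$, the gradient $\nabla\Phi$ is $C$-Lipschitz, and $\E\Phi(Y_1)=nH(\nu)$. Combine \eqref{expand}, \eqref{concave} and Proposition \ref{shift}, with $\eta\le1$. For all large $n$ and all $v$, we get
$$\E\Phi(y^{u+v})-K(u+v)\le C\eta n+C\eta\sqrt{nK(v)}-(1-\vartheta)K(v)\le C'\eta n.$$
Since $\eta$ is arbitrary, \eqref{BD} gives $\log\E e^{\Phi(y)}\le o(n)$.

The event $\|y^Ty/n-I\|\le\eta$ is independent of $\hat y$, and its probability tends to one. On this event $|\Phi(y)-\Phi(\hat y)|\le C\eta n$, since $|\hat y|^2=kn$. This proves \eqref{lap}.

For Gaussian noise, average over the data as well. Then $\X\Theta$ has the law of the centered and sphered version of $n$ independent points $z_i\sim\gamma$. This version is independent of their sample mean and covariance, and $\E e^{\Phi(z)}=1$. The argument of the previous paragraph shows that the averaged expectation is at most $e^{o(n)}$. Markov's inequality and the Borel--Cantelli lemma complete the proof.
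\end{proof}

\begin{proof}[Proof of Theorem \ref{sanov}]
The assertions that \eqref{budget} holds are in Lemma \ref{suff}. For (a), let $\mathcal E$ be the set of $z\in\V$ of rank $k$ for which the empirical distribution of $\hat z$ is within $\delta$ of $\nu$ in $d_{BL}$. The probability to be estimated is $p=\P[y\in\mathcal E]$.

By (T2) and (T3), the empirical distribution of $Y_1$ tends to $\nu$ in $W_2$. Normalizing the second moments of a measure is $W_2$-continuous at $\nu$. So Proposition \ref{shift} and Markov's inequality show that $p'=\P[y^u\in\mathcal E]$ satisfies $\liminf p'\ge1-C_\delta\eta^2$. By monotonicity of relative entropy,
$$p'\log(1/p)-\log2\le K(u)\le n\big(H(\nu)+C\eta\big)$$
for large $n$. Let $n\to\infty$ and then $\eta\to0$.

For (b), note that standardized laws which converge weakly to $\nu$ converge in $W_2$, and that $\phi$ grows at most quadratically. So $d_{BL}(\mu_n^\Theta,\nu)<\delta$ implies $\int\phi\,d\mu_n^\Theta\ge H(\nu)-r(\delta)$, where $r(\delta)\to0$ as $\delta\to0$. The upper bound follows from \eqref{lap} and Markov's inequality, and the lower bound from (a).
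\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants here depend only on $k$. Let $\mathcal B$ be the set of $C^2$ functions with bounded Hessian and $\|f\|_{BL}\le1$. By mollification, it is uniformly dense in the unit ball of $\|\cdot\|_{BL}$. For $f\in\mathcal B$, let $f^\perp$ be the component of $f$ orthogonal in $L^2(\gamma)$ to the polynomials of degree at most two, and let $\tau(f)=\int(f^\perp)^2d\gamma$.

For such a polynomial $Q$, the moments of order at most two of $e^{\beta f+Q}\gamma$ are smooth functions of $(\beta,Q)$ near the origin, with derivatives bounded uniformly in $f$. Their derivative in $Q$ at the origin is the Gram matrix of the monomials. By the implicit function theorem, for $0\le\beta\le\beta_0(k)$ there is $Q_\beta$, smooth in $\beta$, such that
$$\phi_\beta=\beta f+Q_\beta=\beta f^\perp+O(\beta^2)(1+|y|^2)$$
and $\nu_\beta=e^{\phi_\beta}\gamma$ is a standardized law. This law is regular, and $\phi_\beta$ has size at most $C\beta$. Expanding the exponential gives, uniformly in $f$,
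\begin{equation}\label{taylor}
\begin{split}
\Lambda_f(\beta)&:=-\int\phi_\beta\,d\gamma=\tfrac12\beta^2\tau(f)+O(\beta^3),\\
m_f(\beta)&:=\int f\,d(\nu_\beta-\gamma)=\beta\tau(f)+O(\beta^2).
\end{split}
\end{equation}
All standardized laws give $Q_\beta$ the same integral. So for every such law $\mu$,
\begin{equation}\label{dual}
\beta\int f\,d(\mu-\gamma)-\Lambda_f(\beta)=\int\phi_\beta\,d\mu\le H(\mu),
\end{equation}
with equality for $\mu=\nu_\beta$.

Both sides of (a) are continuous in the uniform norm, so it suffices to consider test functions $\beta f$ with $f\in\mathcal B$ and $\beta\le c\rho$. By \eqref{dual}, the right side of (a) equals $\beta\int f\,d\gamma+\Lambda_f(\beta)$ and is attained at $\nu_\beta$. The upper bound is then \eqref{lap}. The lower bound is Theorem \ref{sanov}(a) for $\nu_\beta$, which applies by Lemma \ref{suff}.

For the remaining parts, note that $\tau_k=\sup_{\mathcal B}\tau(f)>0$. Put $\beta_1=4\epsilon/\tau_k$ and
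$$J_f=\max_{0\le\beta\le\beta_1}\big(\beta\epsilon-\Lambda_f(\beta)\big).$$
By \eqref{dual}, $J(\epsilon)\ge\inf_fJ_f$. By \eqref{taylor}, $\inf_fJ_f=\epsilon^2/(2\tau_k)+O(\epsilon^3)$, while $J_f\ge\epsilon^2/\tau_k-O(\epsilon^3)$ if $\tau(f)\le\tau_k/2$. For small $\epsilon$, the infimum may therefore be restricted to $\tau(f)>\tau_k/2$, and for those $f$ we have $m_f(\beta_1)>\epsilon$. Given $\eta>0$, choose $\beta\le\beta_1$ with $\epsilon<m_f(\beta)<\epsilon+\eta$. Then
$$d_{BL}(\nu_\beta,\gamma)>\epsilon,\qquad H(\nu_\beta)\le J_f+\beta_1\eta.$$
Hence $J(\epsilon)=\inf_fJ_f$, which proves the expansion of $J$. Moreover $J(\epsilon)$ is approached by laws $\nu_\beta$ with $\beta\le\beta_1$ and $d_{BL}(\nu_\beta,\gamma)>\epsilon$. If $\epsilon\le c\sqrt\rho$, these laws satisfy \eqref{budget} by Lemma \ref{suff}. Theorem \ref{sanov}(a) gives the lower bounds in (b) and (c).

For the upper bounds, fix $\eta>0$. Standardized laws are uniformly tight. By the Arzel\`a--Ascoli theorem, there is a finite set $\mathcal B_\eta\subset\mathcal B$ such that every standardized $\mu$ satisfies
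$$d_{BL}(\mu,\gamma)\le\max_{f\in\mathcal B_\eta}\int f\,d(\mu-\gamma)+\eta.$$
If $\epsilon\le c\rho$, then \eqref{lap} applies to $\phi_\beta$ for all $\beta\le\beta_1$. For Gaussian noise it applies almost surely, for all sufficiently small $\epsilon$. By \eqref{dual} and Markov's inequality, each $f\in\mathcal B_\eta$ satisfies
$$\P\left[\int f\,d(\mu_n^\Theta-\gamma)>\epsilon-\eta\right]\le\exp\big(-n(J_f-\beta_1\eta)+o(n)\big).$$
Sum over $\mathcal B_\eta$, use $J_f\ge J(\epsilon)$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wait}]
The variable $T_\epsilon$ is geometric, and its mean is the reciprocal of the probability in parts (b) and (c) of Theorem \ref{main}.
\end{proof}

\bigskip

{\bf Remark:} Two questions remain open here. The proof uses $n\asymp d$ through the bound on $\|M\|_{op}$, and it gives nothing when $n/d\to\infty$. Also, Theorem \ref{reach} covers only shapes produced by the martingale construction. We do not know whether every shape that \emph{exists} in Gaussian noise must exist in all data satisfying \eqref{sphered} and \eqref{incoh}.

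\end{document}
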